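\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Existence and rigidity for the Peierls--Nabarro model]
{A short proof of existence and rigidity for the Peierls--Nabarro model
in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
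Gao, Liu and Liu proved that the reduced Peierls--Nabarro energy on
$\R\times\T^{d-1}$ has a minimizer, and that its minimizers and layer solutions
are exactly the translates of one increasing one-dimensional profile. We give a
short, self-contained proof. The main step shows that a monotone solution is a
minimizer. Taking the maximum of a competitor with translates of the solution
spaced $h$ apart costs only $O(h^2)$ in energy per step, so the total cost
vanishes with $h$. Symmetry and uniqueness then follow because minimizers cannot
cross. No regularity beyond $H^1$ is used on the cylinder, and there is no
touching-point argument, calibration or spectral analysis. The potential need
only be $C^2$. The application to the vectorial model holds for Poisson ratios in
$(-1,1/3]$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Peierls--Nabarro (PN) model describes the core of a dislocation in a crystal
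by joining two linearly elastic half-spaces along a slip plane that carries a
nonconvex misfit energy. Let $\T=\R/\Z$, use coordinates
$(x,y,z)\in\R^2\times\T$, and let $\Gamma=\{y=0\}$ be the slip plane. The energy
of a displacement $\bs u=(u_1,u_2,u_3)$ is
\begin{equation}\label{eq:E}
E(\bs u)=\frac12\int_{y\ne0}\sigma:\varepsilon+\int_\Gamma\gamma(u_1^+),
\end{equation}
where $\varepsilon=\frac12(\nabla\bs u+\nabla\bs u^T)$ and
$\sigma=2G\varepsilon+\frac{2\nu G}{1-2\nu}(\operatorname{tr}\varepsilon)I$.
Here $G>0$ is the shear modulus and $\nu\in(-1,1/2)$ is the Poisson ratio. The
traces on the two sides of $\Gamma$ are required to satisfy
\begin{equation}\label{eq:BC}
u_1^+=-u_1^-,\qquad u_2^+=u_2^-,\qquad u_3^+=-u_3^-.
\end{equation}
Throughout, the misfit potential $\gamma\in C^2(\R)$ is of double-well type:
\begin{equation}\label{eq:gamma}
\gamma\ge0,\qquad \gamma>0\ \text{on }(-1,1),\qquad \gamma(\pm1)=0,\qquad
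\gamma''(\pm1)>0.
\end{equation}
A displacement whose trace connects the two wells has infinite energy, so
minimality is defined through perturbations.

\begin{definition}\label{def:global}
A field $\bs\varphi$ is \emph{admissible} if it has bounded support, is smooth up
to $\Gamma$ from each side, and satisfies \eqref{eq:BC}. We call $\bs u$ a
\emph{global minimizer} if $E(\bs u+\bs\varphi)\ge E(\bs u)$ for every admissible
$\bs\varphi$, both energies being computed on the support of $\bs\varphi$.
\end{definition}

There are two basic questions.
\begin{enumerate}[(i)]
\item Is there a minimizer connecting the two wells?
\item Must every such minimizer, and every monotone equilibrium, be a straight
dislocation with one and the same profile?
\end{enumerate}
Gao, Liu and Liu \cite{GLL} answered both affirmatively, by way of a scalar
nonlocal equation that makes sense in every dimension. This paper gives a simpler
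proof of their theorems. We recall the reduction to the slip plane in
Section~\ref{sec:PN}, set up the scalar problem in Section~\ref{sec:scalar}, and
state the results in Section~\ref{sec:main}.

\subsection{The vectorial model and its reduction to the slip plane}
\label{sec:PN}

Fix $\eta\in C^\infty(\R)$ with $\eta(x)=\pm1$ for $\pm x\ge1$. Consider a
tangential trace $g=(u_1^+,u_3^+)$ of the form $g=(\eta,0)+h$ with
$h\in H^{1/2}(\Gamma;\R^2)$. Let $k=(k_1,k_2)\in\R\times2\pi\Z$ be the frequency
dual to $(x,z)$, and put $n=k/|k|$. The \emph{elastic extension} of $g$ (see
\cite{GLLX,DG}) is given by
\begin{equation}\label{eq:ext}
\begin{aligned}
(\hat u_1,\hat u_3)&=\sgn(y)\Big(\hat g-\frac{|k||y|}{2-2\nu}(n\cdot\hat g)\,n\Big)
e^{-|k||y|},\\
\hat u_2&=-\frac{i\,n\cdot\hat g}{2-2\nu}\big(1-2\nu+|k||y|\big)e^{-|k||y|}.
\end{aligned}
\end{equation}
For the part $(\eta,0)$, we read these formulas as expressing $\nabla\bs u$
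through $\eta'\in C_c^\infty(\R)$. Together with the trace and \eqref{eq:BC}, this
determines $\bs u$ up to an additive constant in $u_2$. Let $M$ be the Fourier
multiplier with symbol $M(k)=|k|\big(I+\frac{\nu}{1-\nu}n\otimes n\big)$, and set
\begin{equation}\label{eq:J}
J(g)=G\langle Mh,h\rangle+2G\langle M(\eta,0),h\rangle+\int_\Gamma\gamma(u_1^+).
\end{equation}
The following standard lemma of linear elasticity is needed only for
Theorem~\ref{thm:PN}. Its proof is in Appendix~\ref{app}.

\begin{lemma}[reduction]\label{lem:reduction}
The elastic extension $\bs u$ of $g$ is smooth off $\Gamma$ and satisfies
$\nabla\cdot\sigma=0$ there. On $\Gamma$,
\begin{equation}\label{eq:DN}
(\sigma_{12}^\pm,\sigma_{32}^\pm)=-GMg,\qquad \sigma_{22}^\pm=0.
\end{equation}
If $u_1^+$ is bounded, then $\bs u$ is a global minimizer if and only if
$J(g+b)\ge J(g)$ for all $b\in C_c^\infty(\Gamma;\R^2)$.
\end{lemma}

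Eliminating $u_3^+$ from the Euler--Lagrange equation of $J$ leaves a scalar
equation whose operator has symbol $2G|k|^3/((1-\nu)k_1^2+k_2^2)$. Dong and Gao
\cite{DG} showed that its kernel is positive for $\nu\in(-1/2,1/3)$. This
motivates the following setting.

\subsection{The scalar equation in high dimensions}\label{sec:scalar}

Let $d\ge1$ and $\Omega=\R\times\T^{d-1}$, with points $p=(x,\bs y)$. Let
$H:\R^d\setminus\{0\}\to(0,\infty)$ be continuous, even, and homogeneous of degree
$-d-1$, and put $K(x,\bs y)=\sum_{\bs j\in\Z^{d-1}}H(x,\bs y+\bs j)$. The equation
is
\begin{equation}\label{eq:main}
\cL u+\gamma'(u)=0\ \text{ in }\Omega,\qquad
\cL u(p)=\mathrm{P.V.}\int_\Omega\big(u(p)-u(p')\big)K(p-p')\ud p'.
\end{equation}
Functions on $\R$ are also regarded as functions on $\Omega$. We write
\[
u^t(x,\bs y)=u(x+t,\bs y),\qquad \delta u=u(p)-u(p'),\qquad
\mathrm d\mu=K(p-p')\ud p\ud p'.
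\]
On $\cA=\eta+H^{1/2}(\Omega)$, the renormalized energy is
\begin{equation}\label{eq:F}
F(u)=F_0(u)+\int_\Omega\gamma(u),\qquad
F_0(u)=\frac14\iint\big(|\delta u|^2-|\delta\eta|^2\big)\ud\mu .
\end{equation}
We also set $\cB=\{u\in\cA:|u|\le1\}$.

\begin{definition}
A \emph{weak solution} is a function $u\in\cB$ that satisfies \eqref{eq:main} in
$H^{-1/2}(\Omega)$. It is \emph{monotone} if $u^t\ge u$ a.e.\ for every $t>0$. A
\emph{layer solution} is a solution of \eqref{eq:main} with $\partial_xu>0$ and
$u(x,\bs y)\to\pm1$ as $x\to\pm\infty$ for each $\bs y$.
\end{definition}

As in \cite{GLL}, let $\cA_m$ be the set of minimizers of $F$ on $\cA$, and let
$\cA_\ell$ be the set of layer solutions with $u-\eta\in H^1(\Omega)$. Every
element of $\cA_\ell$ is a monotone weak solution.

\begin{remark}
This is the setting of \cite{GLL}, with two conventions made precise.

(a) The factor $\frac14$ in \eqref{eq:F} is the one for which \eqref{eq:main} is
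the Euler--Lagrange equation. The functional printed in \cite{GLL} has the factor
$\frac12$, and is our $F$ for the kernel $2H$.

(b) The condition $\gamma\ge0$ outside $[-1,1]$ is not listed in \cite{GLL}, but
is used there when competitors are truncated. It is necessary for existence: if
$\gamma(s)<0$, then functions equal to $s$ on long slabs give $\inf F=-\infty$.
It is no restriction in Theorem~\ref{thm:degiorgi} for $u\in\cA_\ell$. Indeed,
such a $u$ has $|u|\le1$ and $\gamma'(u)=-\cL u\in L^2$, which forces
$\gamma'(\pm1)=0$. One may then replace $\gamma(s)$ by
$\frac12\gamma''(\pm1)(s\mp1)^2$ for $\pm s>1$.
\end{remark}

\subsection{Main results and strategy}\label{sec:main}

The theorems below are numbered as in \cite{GLL}. Theorems~\ref{thm:degiorgi}
and~\ref{thm:uniqueness} are stated there for $\gamma\in C^\infty$. Here
$\gamma\in C^2$ is enough.

\begin{theorem}[existence]\label{thm:existence}
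The energy $F$ attains its minimum on $\cA$ at a function $\phi$ with the
following properties.
\begin{enumerate}[(i)]
\item (equation) $\cL\phi+\gamma'(\phi)=0$ in $L^2(\Omega)$.
\item (regularity) $\phi-\eta\in H^2(\Omega)$, and $\phi\to\pm1$ uniformly as
$x\to\pm\infty$. If $\gamma\in C^\infty$, then $\phi-\eta\in H^j(\Omega)$ for all
$j$.
\item (monotonicity) $\partial_x\phi>0$ everywhere.
\item (symmetry) $\phi$ depends only on $x$, and $\phi(0)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[De Giorgi-type symmetry]\label{thm:degiorgi}
Every monotone weak solution, and in particular every $u\in\cA_\ell$, is a
translate of $\phi$ and hence depends only on $x$.
\end{theorem}

\begin{theorem}[uniqueness]\label{thm:uniqueness}
We have $\cA_m=\cA_\ell=\{\phi^t:t\in\R\}$. Moreover, $\phi$ is the only
nondecreasing distributional solution on $\R$ of
\begin{equation}\label{eq:1d}
c_\cL(-\partial_{xx})^{1/2}\phi+\gamma'(\phi)=0,\qquad \phi(\pm\infty)=\pm1,
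\qquad \phi(0)=0,
\end{equation}
where $c_\cL=\pi\int_{\R^{d-1}}H(1,\bs y)\ud\bs y$, or $c_\cL=\pi H(1)$ if $d=1$.
\end{theorem}

For the half-Laplacian on $\R$, existence and uniqueness of the layer are due to
Cabr\'e and Sol\`a-Morales \cite{CSM}. See \cite{PSV,CS} for other fractional
powers and \cite{CMY} for a related renormalized energy. In \cite{GLL}, existence
is obtained from Dirichlet problems on finite slabs, an approximation lemma and a
second minimization. Symmetry is obtained from $H^j$ estimates of all orders and
the simplicity of the kernel of the linearized operator. Uniqueness is then quoted
from \cite{CSM}.

The other usual route to symmetry and uniqueness is the sliding method
\cite{BHM,CSM,FV}. It needs uniform limits and enough regularity to apply the
strong maximum principle at a touching point, and the minimization problem must
still be treated separately. We instead derive global minimality, symmetry and
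uniqueness from a single fact, Proposition~\ref{prop:key}: \emph{a monotone weak
solution minimizes $F$}. Given this, existence requires only one monotone solution
on the line. Rigidity follows because two minimizers cannot cross.

The minimality of monotone solutions is a known principle, due to Alberti,
Ambrosio and Cabr\'e \cite{AAC} for the Laplacian. For nonlocal energies it has
been proved by sliding against auxiliary minimizers, whose existence and
regularity must be established first \cite{PSV}. It has also been proved by the
calibrations of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF1,CEF2}, which are the
closest antecedents of our argument. We use the same family of translates, but
apply only Taylor's formula and the min--max inequality to it. We have not found
this proof of Proposition~\ref{prop:key} in the literature.

The remaining ingredients are known, and we prove them in the form needed. The
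min--max inequality and the ordering of minimizers are familiar from
Aubry--Mather theory \cite{Moser} and are used in \cite{PSV,GLL}. Coercivity on
centered monotone profiles is taken from \cite{GLL}. The order-preserving descent
step in Section~\ref{sec:proof1} is one step of monotone iteration
\cite{Sattinger}, and a discrete form of the Sobolev gradient flow of \cite{BLV}.

For the vectorial model, the case $d=1$ and an inequality between symbols give the
following result.

\begin{theorem}[the PN model]\label{thm:PN}
Let $-1<\nu\le1/3$, and let $\phi$ be the increasing solution of \eqref{eq:1d}
with $c_\cL=2G/(1-\nu)$. Let $\bs u$ be the elastic extension of a trace
$g\in(\eta,0)+H^{1/2}(\Gamma;\R^2)$ with $u_1^+$ bounded. Then $\bs u$ is a global
minimizer if and only if $g=(\phi^t,0)$ for some $t\in\R$. In that case:
\begin{enumerate}[(i)]
\item (regularity) $\bs u$ is smooth off $\Gamma$.
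\item (rigidity) $u_3=0$, the field $\bs u$ is independent of $z$, and $u_1^+$
increases strictly from $-1$ to $1$.
\item (Fourier representation) $u_1$ and $u_2$ are given by \eqref{eq:ext} with
$k=(\xi,0)$ and $n=(\sgn\xi,0)$.
\item (traction) On $\Gamma$ we have $\sigma_{22}^\pm=0$ and
\[
\sigma_{12}^\pm(x)=-\frac{G}{(1-\nu)\pi}\,\mathrm{P.V.}\int_\R
\frac{(u_1^+)'(s)}{x-s}\ud s .
\]
\item (equilibrium) $\nabla\cdot\sigma=0$ in $\mathcal D'(\R^2\times\T)$, and
pointwise off $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 4 of \cite{GLL} assumes $\nu\in(-1/2,1/3)$ and does not name a class of
displacements. Some restriction is needed, since adding $(0,y,0)$ to a global
minimizer gives another one, for which (iv) fails. The proof in \cite{GLL} treats
$\bs u$ as the elastic extension of its trace and $u_1^+$ as an element of $\cA$.
We have made these assumptions explicit. We also take $u_1^+$ bounded, so that the
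misfit energy is finite with no growth condition on $\gamma$.
\end{remark}

Section~\ref{sec:prelim} records elementary properties of $\cL$ and $F$.
Section~\ref{sec:existence} proves Proposition~\ref{prop:key} and
Theorem~\ref{thm:existence}, and Section~\ref{sec:rigidity} proves
Theorems~\ref{thm:degiorgi}--\ref{thm:PN}. No result of the papers cited above is
used in the proofs.

\section{Preliminary analysis}\label{sec:prelim}

We write $\|\cdot\|$ for the $L^2$ norm and $\langle\cdot,\cdot\rangle$ for the
pairing of $H^{-1/2}$ with $H^{1/2}$. The maximum and minimum of $u$ and $v$ are
$u\vee v$ and $u\wedge v$, and $w_\pm=(\pm w)\vee0$.

\subsection{Properties of $\cL$}

Since $H(p)$ is comparable to $|p|^{-d-1}$, the symbol
$\int_{\R^d}(1-\cos k\cdot p)H(p)\ud p$ of $\cL$ is comparable to $|k|$. By
Plancherel's theorem, a function $v\in L^2$ lies in $H^{1/2}$ exactly when
$\delta v\in L^2(\mu)$, and
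\begin{equation}\label{eq:form}
\langle\cL v,w\rangle=\frac12\iint\delta v\,\delta w\ud\mu
\qquad(v,w\in H^{1/2}).
\end{equation}
Put $Q(w)=\langle\cL w,w\rangle$. Then $Q(w)>0$ for $w\ne0$, and $Q(w)+\|w\|^2$ is
comparable to $\|w\|_{H^{1/2}}^2$. Homogeneity and evenness give
\begin{equation}\label{eq:marginal}
\int_{\T^{d-1}}K(x,\bs y)\ud\bs y=\int_{\R^{d-1}}H(x,\bs y)\ud\bs y
=\frac{c_\cL}{\pi x^2}.
\end{equation}
Thus $\cL=c_\cL(-\partial_{xx})^{1/2}$ on functions of $x$ alone. In particular
$|\cL\eta|\le C/(1+|x|)\in L^2$, and $\cL$ maps $\cA$ into $H^{-1/2}$.

By \eqref{eq:marginal}, $K$ is integrable on $\{|x|>1\}$. Hence $u\in\cA$ if and
only if
\[
u-\sgn x\in L^2\qquad\text{and}\qquad\iint_{|x-x'|<1}|\delta u|^2\ud\mu<\infty .
\]
It follows that $\cA$ is closed under translations, under $\vee$ and $\wedge$, and
under truncation at $\pm1$.

Formula \eqref{eq:form} also holds for $v=\eta$. The integral converges absolutely
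on $\{|x-x'|<1\}$ by the Cauchy--Schwarz inequality, and on the complement because
$\int_{|x-x'|>1}|\delta\eta|K\ud p'\le C/(1+|x|)$. To evaluate it, restrict to
$|x-x'|>\epsilon$ and use the symmetry in $p,p'$. The integrals
$\int_{|x-x'|>\epsilon}\delta\eta\,K\ud p'$ are bounded by $C/(1+|x|)$ and tend to
$\cL\eta$ as $\epsilon\to0$, so dominated convergence applies.

Therefore $F_0(\eta+w)=\langle\cL\eta,w\rangle+\frac12Q(w)$, and consequently
\begin{equation}\label{eq:expand}
F_0(u+w)=F_0(u)+\langle\cL u,w\rangle+\tfrac12Q(w)
\qquad(u\in\cA,\ w\in H^{1/2}).
\end{equation}

\subsection{Properties of $F$}

Set
\[
\lambda=\max_{[-1,1]}|\gamma''|>0.
\]
Since $\gamma(\pm1)=\gamma'(\pm1)=0$, each $u\in\cB$ has $\gamma(u)\in L^1$ and
$\gamma'(u)\in L^2$. If $u$ is a weak solution, then
$\cL(u-\eta)=-\gamma'(u)-\cL\eta\in L^2$, so
\begin{equation}\label{eq:H1}
u-\eta\in H^1(\Omega).
\end{equation}

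\begin{lemma}\label{lem:F}
The energy $F$ has the following properties.
\begin{enumerate}[(i)]
\item (Taylor estimate) If $u$ and $u+w$ belong to $\cB$, then
\[
\big|F(u+w)-F(u)-\langle\cL u+\gamma'(u),w\rangle-\tfrac12Q(w)\big|
\le\tfrac\lambda2\|w\|^2 .
\]
\item (truncation) If $u\in\cA\setminus\cB$ and $\bar u=(u\wedge1)\vee(-1)$, then
$F(\bar u)<F(u)$.
\item (translation invariance) $F(u^t)=F(u)$ for all $u\in\cA$ and $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combine \eqref{eq:expand} with Taylor's formula for $\gamma$.

(ii) Both $\bar u$ and $r=u-\bar u\ne0$ are nondecreasing functions of $u$, so
$|\delta u|^2\ge|\delta\bar u|^2+|\delta r|^2$. Also $\gamma(u)\ge\gamma(\bar u)$.
Hence $F(u)\ge F(\bar u)+\frac12Q(r)$.

(iii) By \eqref{eq:expand},
$F_0(u)-F_0(v)=\frac12\langle\cL u+\cL v,u-v\rangle$ for $u,v\in\cA$. This is
unchanged when $u$ and $v$ are translated together, so $F_0(u^t)-F_0(u)$ does not
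depend on $u$. Evaluate it at $u=\zeta^{-t/2}$, where $\zeta\in\cA$ is the odd part
of $\eta$. The result is
$\frac12\langle\cL(\zeta^{t/2}+\zeta^{-t/2}),\zeta^{t/2}-\zeta^{-t/2}\rangle$.
This pairs an odd function of $x$ with an even one, and so vanishes. The potential
term is clearly invariant.
\end{proof}

\section{Existence of minimizers}\label{sec:existence}

We first show that monotone solutions are minimizers, and then construct one.

\subsection{The min--max inequality}

\begin{lemma}\label{lem:minmax}
For $u,v\in\cB$ we have $F(u\vee v)+F(u\wedge v)\le F(u)+F(v)$. Equality holds
only if $u\le v$ a.e.\ or $u\ge v$ a.e.
\end{lemma}

\begin{proof}
Put $w=u-v$, so that $u\vee v=v+w_+$ and $u\wedge v=v-w_-$. Expand about $v$ using
\eqref{eq:expand}. The potential terms and the linear terms cancel, and
\eqref{eq:form} gives
\[
F(u)+F(v)-F(u\vee v)-F(u\wedge v)=-\langle\cL w_+,w_-\rangle
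=\iint w_+(p)\,w_-(p')\ud\mu .
\]
Since $K>0$, this is positive unless $w_+=0$ or $w_-=0$.
\end{proof}

\subsection{Monotone solutions are minimizers}

\begin{proposition}\label{prop:key}
Every monotone weak solution $\psi$ minimizes $F$ on $\cA$.
\end{proposition}

\begin{proof}
Each $\psi^t$ is a weak solution with $F(\psi^t)=F(\psi)$. By
Lemma~\ref{lem:F}(i), for all $v\in\cB$ and $t\in\R$,
\begin{equation}\label{eq:a}
F(v)\ge F(\psi)-\tfrac\lambda2\|v-\psi^t\|^2 .
\end{equation}
Using Lemma~\ref{lem:minmax}, and then \eqref{eq:a} for $v\wedge\psi^t$, we get
\begin{equation}\label{eq:b}
F(v\vee\psi^t)\le F(v)+F(\psi)-F(v\wedge\psi^t)
\le F(v)+\tfrac\lambda2\|(\psi^t-v)_+\|^2 .
\end{equation}

By Lemma~\ref{lem:F}(ii), it suffices to compare $\psi$ with a competitor
$u\in\cB$. Put $e(t)=F(u\vee\psi^t)$. For $s<t$, take $v=u\vee\psi^s$ in
\eqref{eq:b}. Monotonicity gives $v\vee\psi^t=u\vee\psi^t$ and
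$(\psi^t-v)_+\le\psi^t-\psi^s$. Hence
\[
e(t)-e(s)\le\tfrac\lambda2\|\psi^t-\psi^s\|^2\le C(t-s)^2,
\]
where $C=\frac\lambda2\|\partial_x\psi\|^2$ is finite by \eqref{eq:H1}. Dividing
$[s,t]$ into $N$ equal parts improves the bound to $C(t-s)^2/N$. Thus $e$ is
nonincreasing.

Now \eqref{eq:a} and \eqref{eq:b} give, for $T>0$,
\begin{equation}\label{eq:chain}
F(\psi)-\tfrac\lambda2\|(u-\psi^T)_+\|^2\le e(T)\le e(-T)
\le F(u)+\tfrac\lambda2\|(\psi-u^T)_+\|^2 .
\end{equation}
Splitting $\Omega$ at $x=-T/2$ and using $|u|,|\psi|\le1$, we find
\[
\|(u-\psi^T)_+\|^2\le\int_{x<-T/2}(1+u)^2+\int_{x>T/2}(1-\psi)^2\longrightarrow0
\qquad(T\to\infty).
\]
The same holds with $u$ and $\psi$ exchanged. So \eqref{eq:chain} yields
$F(\psi)\le F(u)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}: construction of the profile}
\label{sec:proof1}

In this subsection all functions depend on $x$ alone. The operator
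$(\cL+\lambda)^{-1}$ then has symbol $(c_\cL|\xi|+\lambda)^{-1}$ and maps $H^s(\R)$
to $H^{s+1}(\R)$. Since $e^{-a|\xi|}$ is the Fourier transform of the Poisson
kernel, this operator is convolution with
\[
R(x)=\int_0^\infty e^{-\lambda s}\,\frac{c_\cL s}{\pi(c_\cL^2s^2+x^2)}\ud s>0,
\qquad R\in L^1(\R)\cap L^2(\R).
\]
The function $f(s)=\lambda s-\gamma'(s)$ is nondecreasing on $[-1,1]$, and
$f(\pm1)=\pm\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\emph{Step 1: minimization among monotone profiles.}
Let $\cC$ be the set of nondecreasing functions in $\eta+H^{1/2}(\R)$. They have
limits $\pm1$, so $\cC\subset\cB$. Take a minimizing sequence $u_j=\eta+v_j$ for
$F$ on $\cC$, translated so that $xu_j(x)\ge0$. By \eqref{eq:gamma}, there is
$c>0$ with $\gamma(s)\ge c(1-|s|)^2$ on $[-1,1]$. Hence
\[
F(u_j)\ge\tfrac12Q(v_j)-\|\cL\eta\|\,\|v_j\|+c\,\|v_j+\eta-\sgn x\|^2 ,
\]
so $v_j$ is bounded in $H^{1/2}$. A subsequence converges weakly and, by Helly's
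theorem applied to $u_j$, pointwise. Let $\phi\in\cC$ be the limit of $u_j$. The
functional $F_0$ is convex and continuous, hence weakly lower semicontinuous, and
Fatou's lemma applies to the potential term. Thus $\phi$ minimizes $F$ on $\cC$,
and $x\phi(x)\ge0$.

\emph{Step 2: $\phi$ is a solution.}
Define
\[
w=-(\cL+\lambda)^{-1}\big(\cL\phi+\gamma'(\phi)\big)\in H^{1/2}(\R),
\qquad \psi=\phi+w .
\]
Then $(\cL+\lambda)\psi=f(\phi)$. For $t>0$ we have $\psi^t-\psi\in H^{1/2}$, and
therefore
\begin{equation}\label{eq:diff}
\psi^t-\psi=R*\big(f(\phi^t)-f(\phi)\big)\ge0 .
\end{equation}
So $\psi\in\cC$. Since
$\langle\cL\phi+\gamma'(\phi),w\rangle=-Q(w)-\lambda\|w\|^2$,
Lemma~\ref{lem:F}(i) gives
\[
0\le F(\psi)-F(\phi)\le-\tfrac12Q(w)-\tfrac\lambda2\|w\|^2 .
\]
Hence $w=0$, and $\phi$ is a monotone weak solution. By
Proposition~\ref{prop:key}, it minimizes $F$ on all of $\cA$.

\emph{Step 3: regularity and strict monotonicity.}
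By \eqref{eq:H1}, $\phi-\eta\in H^1(\R)$. So the equation holds in $L^2$, $\phi$
is continuous, and $\phi(0)=0$. Divide \eqref{eq:diff}, in which $\psi=\phi$, by
$t$ and let $t\to0$ in $L^2$. This gives
\begin{equation}\label{eq:derivative}
\phi'=R*\big(f'(\phi)\phi'\big).
\end{equation}
The function $f'(\phi)\phi'$ lies in $L^2$, is nonnegative, and has integral
$2\lambda>0$. Thus $\phi'\in H^1$, and the right side of \eqref{eq:derivative} is
continuous and everywhere positive. Finally, if $\gamma\in C^\infty$ and
$\phi'\in H^j$, then $f'(\phi)\phi'\in H^j$, so $\phi'\in H^{j+1}$.
\end{proof}

\section{The De Giorgi-type symmetry and uniqueness}\label{sec:rigidity}

\subsection{Proof of Theorem \ref{thm:degiorgi}: one-dimensional symmetry}

\begin{lemma}[minimizers are translates]\label{lem:translates}
Every $u\in\cA_m$ equals $\phi^t$ for some $t\in\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:F}(ii), $u\in\cB$. As $u$ is not constant,
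$\int_\Omega u\,e^{-x^2}$ lies strictly between $-\sqrt\pi$ and $\sqrt\pi$. These
are the limits of the continuous function $t\mapsto\int_\Omega\phi^te^{-x^2}$ at
$-\infty$ and $+\infty$. So there is $t$ with
\[
\int_\Omega(u-\phi^t)\,e^{-x^2}=0 .
\]
Both $u$ and $\phi^t$ are minimizers, so they give equality in
Lemma~\ref{lem:minmax}. Hence $u-\phi^t$ has one sign, and must vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degiorgi}]
A monotone weak solution is a minimizer by Proposition~\ref{prop:key}, and so is a
translate of $\phi$ by Lemma~\ref{lem:translates}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniqueness}: uniqueness of the profile}

\begin{proof}
Proposition~\ref{prop:key}, Lemma~\ref{lem:translates} and
Theorem~\ref{thm:existence} give, in turn,
\[
\cA_\ell\subset\cA_m\subset\{\phi^t:t\in\R\}\subset\cA_\ell .
\]

By \eqref{eq:marginal}, $\phi$ solves \eqref{eq:1d}. Let $u$ be any nondecreasing
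solution of \eqref{eq:1d}. We check that $u\in\cA$. For $t>0$, the difference
$u^t-u$ lies in $L^1\cap L^\infty$, and the equation gives
$u^t-u=R*(f(u^t)-f(u))$. Here $f(u^t)-f(u)$ is nonnegative with integral
$2\lambda t$. By Young's inequality $\|u^t-u\|\le2\lambda t\|R\|$, so $u'\in L^2$.
Since $(-\partial_{xx})^{1/2}u$ is the Hilbert transform of $u'$, the equation
gives $\gamma'(u)\in L^2$. Near $\pm1$ we have $|\gamma'(s)|\ge c|s\mp1|$, so
$u-\eta\in H^1$. Theorem~\ref{thm:degiorgi} now shows that $u$ is a translate of
$\phi$, and $u(0)=0$ forces $u=\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PN}: application to the PN model}

\begin{proof}
Let $F_1$ be the energy \eqref{eq:F} for $d=1$ and $c_\cL=2G/(1-\nu)$. Put
$B(k)=M(k)-\operatorname{diag}\big(\frac{|k_1|}{1-\nu},0\big)$. For
$g=(\eta,0)+h$, formula \eqref{eq:J} becomes
\[
J(g)=\int_\T F_1\big(u_1^+(\cdot,z)\big)\ud z+G\langle Bh,h\rangle .
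\]
If $k_2=0$, then $B(k)=\operatorname{diag}(0,|k_1|)$. If $k_2\ne0$, then $B(k)$ is
positive definite, because $B_{22}=M_{22}>0$ and
\[
(1-\nu)|k|\det B(k)=|k|^3-|k_1|^3-\frac{|k_1|k_2^2}{1-\nu}
\ge|k|^3-|k_1|^3-\tfrac32|k_1|k_2^2>0 .
\]
Here we used $\nu\le1/3$ and the strict convexity of $s\mapsto s^{3/2}$. Thus
$\langle Bh,h\rangle\ge0$, with equality exactly when $u_3^+=0$ and $u_1^+$ is
independent of $z$. By Theorem~\ref{thm:uniqueness}, $J(g)\ge F_1(\phi)$, with
equality exactly when $g=(\phi^t,0)$ for some $t$. By
Lemma~\ref{lem:reduction}, the extensions of these traces are global minimizers.

Conversely, let $\bs u$ be a global minimizer. By cutting off and mollifying,
choose $b_j\in C_c^\infty(\Gamma;\R^2)$ with uniformly bounded first components
and $b_j\to(\phi,0)-g$ in $H^{1/2}$. For $s,s'$ in a bounded set,
\[
|\gamma(s)-\gamma(s')|\le C\big(|s\mp1|+|s'\mp1|\big)|s-s'| .
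\]
So the misfit energies converge, and $J(g)\le J(g+b_j)\to F_1(\phi)$. Hence
$g=(\phi^t,0)$ for some $t$.

Statements (i)--(iv) follow from Theorem~\ref{thm:existence}, \eqref{eq:ext} and
Lemma~\ref{lem:reduction}. For (v), note that $\nabla\cdot\sigma=0$ off $\Gamma$
and that, by \eqref{eq:DN}, the traction has no jump across $\Gamma$.
\end{proof}

\appendix
\section{Proof of the reduction lemma}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:reduction}]
The exponential factor in \eqref{eq:ext} makes $\bs u$ smooth off $\Gamma$. For
$y>0$, put $\theta=\frac{|k|}{1-\nu}(n\cdot\hat g)e^{-|k|y}$. Differentiating
\eqref{eq:ext} gives
\[
\widehat{\nabla\cdot\bs u}=i(1-2\nu)\theta,\qquad
(\widehat{\Delta u_1},\widehat{\Delta u_3})=k\theta,\qquad
\widehat{\Delta u_2}=i|k|\theta .
\]
Hence $\nabla\cdot\sigma=G\big(\Delta\bs u+\frac1{1-2\nu}\nabla(\nabla\cdot\bs u)
\big)=0$. At $y=0^+$,
\[
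\partial_y\hat u_2=-i\nu\theta,\qquad
\partial_y(\hat u_1,\hat u_3)+ik\hat u_2=-M(k)\hat g ,
\]
which gives \eqref{eq:DN} on the upper side. The lower side follows because
$u_1,u_3$ are odd in $y$ and $u_2$ is even.

Let $a(\bs u,\bs v)=\int_{y\ne0}\sigma(\bs u):\varepsilon(\bs v)$. This form is
symmetric, and it is nonnegative since $-1<\nu<1/2$. Let $\bs\varphi$ be
admissible, with tangential trace $b=(\varphi_1^+,\varphi_3^+)$. Integration by
parts and \eqref{eq:DN} give
\begin{equation}\label{eq:green}
a(\bs u,\bs\varphi)=2G\langle Mg,b\rangle .
\end{equation}
This is immediate when $h\in C_c^\infty$. It extends to $h\in H^{1/2}$ by density,
because the gradient of the extension of $h$ has $L^2$ norm at most
$C\|h\|_{H^{1/2}}$.

For $b\in C_c^\infty(\Gamma;\R^2)$, let $\bs w$ be its extension by
\eqref{eq:ext}. It is smooth up to $\Gamma$ from each side, $\nabla\bs w\in L^2$,
and $\|\bs w(\cdot,y,\cdot)\|\le C\|b\|$ for every $y$. Take
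$\chi\in C_c^\infty(\R^2)$ equal to $1$ near the origin, and put
$\chi_r=\chi(x/r,y/r)$. For large $r$, the field $\chi_r\bs w$ is admissible with
tangential trace $b$. Since $\int|\bs w|^2|\nabla\chi_r|^2=O(1/r)$, we have
$\nabla(\chi_r\bs w)\to\nabla\bs w$ in $L^2$. The identity \eqref{eq:green} for
$\bs w$ therefore gives
$a(\bs w,\bs w)=a(\bs w,\bs\varphi)=2G\langle Mb,b\rangle$ for each admissible
$\bs\varphi$ with tangential trace $b$. Expanding the energy, we obtain
\[
E(\bs u+\bs\varphi)-E(\bs u)
=J(g+b)-J(g)+\tfrac12a(\bs\varphi-\bs w,\bs\varphi-\bs w).
\]
The last term is nonnegative, and it tends to $0$ for $\bs\varphi=\chi_r\bs w$ as
$r\to\infty$. This proves the equivalence.
\end{proof}

\end{document}
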